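\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\Re{\mathop{\rm Re}\nolimits}

\title[A short proof of Lukic's higher-order Szeg\H o theorem]{On Lukic's higher-order Szeg\H o theorem: a short proof by constant test sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Lukic: for a measure on the unit circle with weight $w$, whose Verblunsky coefficients $\alpha$ have square-summable differences, $(1-\cos\theta)^m\log w(\theta)$ is integrable exactly when $\alpha\in\ell^{2m+2}$.

The proof works directly with the Schur algorithm and quotes no sum rule. The exponent is read off from one step of the algorithm for a constant sequence, which replaces the asymptotic analysis of a slowly decaying example.
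\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\partial\mathbb{D}$ with infinite support. Its Verblunsky coefficients $\alpha=\{\alpha_n\}_{n=0}^\infty\in\mathbb{D}^\infty$ are defined by the recursion
\[
\Phi_{n+1}(z)=z\Phi_n(z)-\bar\alpha_n z^n\overline{\Phi_n(1/\bar z)}
\]
for the monic orthogonal polynomials. Write $d\mu=w(\theta)\frac{d\theta}{2\pi}+d\mu_s$ with $\mu_s$ singular. By Szeg\H o's theorem, $\log w$ is integrable precisely when $\alpha\in\ell^2$. Higher-order Szeg\H o theorems allow slower decay of $\alpha$ by integrating $\log w$ against a weight with zeros.

Put $(\delta\alpha)_n=\alpha_{n+1}-\alpha_n$. This note gives a simpler proof of the following result.

\begin{thm}[Lukic \cite{Lukic16}]\label{T1.1}
Let $m\in\mathbb{N}_0$ and let $\delta\alpha\in\ell^2$. Then $\alpha\in\ell^{2m+2}$ if and only if
\begin{equation}\label{1.1}
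\int(1-\cos\theta)^m\log w(\theta)\frac{d\theta}{2\pi}>-\infty.
\end{equation}
\end{thm}

The original proof has two parts. The first uses a sum rule of Golinskii--Zlato\v s \cite{GZ} and Rakhmanov's theorem to show that \eqref{1.1} is equivalent to $\alpha\in\ell^{2l}$ for some unknown $l\le m+1$. The second finds $l$ by estimating $w$ near $\theta=0$ for a test sequence with power-law decay. That estimate comes either from the iterative Pr\"ufer analysis of \cite{Lukic11} or from the asymptotics of Kreimer--Last--Simon \cite{KLS}.

Theorem~\ref{T1.1} is also contained in Simon's conjecture \cite[Section 2.8]{OPUC1} that \eqref{1.1} holds exactly when $\alpha\in\ell^{2m+2}$ and $\delta^m\alpha\in\ell^2$. Yan \cite{Yan} proved that these conditions are sufficient, by expressing the large deviation sum rule of Breuer--Simon--Zeitouni \cite{BSZ} through polynomials of Hall--Littlewood type. The logarithmic tail \eqref{1.6} below appears in his formula. A preprint of Piao \cite{Piao} builds on the same machinery and states the converse. We use none of these results, and we do not address the full conjecture.

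We keep Lukic's plan of first obtaining a criterion with undetermined coefficients and then testing it on an example. The difference is that our example is a \emph{constant} sequence. Such a sequence says nothing when inserted into the sum rule, where both sides are infinite. Inserted into a single summand, however, it determines all the coefficients, by way of a quadratic equation.

Besides basic properties of bounded analytic functions \cite[Chapter 17]{Rudin}, we need two classical facts \cite[Section 1.3 and Theorem 3.1.4]{OPUC1}. By Schur's theorem, each $\alpha\in\mathbb{D}^\infty$ determines a unique sequence of analytic functions $f_n:\mathbb{D}\to\mathbb{D}$ such that
\begin{equation}\label{1.2}
f_n=\frac{\alpha_n+zf_{n+1}}{1+\bar\alpha_nzf_{n+1}},\qquad n\ge0.
\end{equation}
By Geronimus' theorem, $f_0$ is the Schur function of $\mu$, so that
\begin{equation}\label{1.3}
w(\theta)=\frac{1-\lvert f_0(z)\rvert^2}{\lvert1-zf_0(z)\rvert^2}\qquad\text{for a.e. }z=e^{i\theta}.
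\end{equation}

Fix $m$ and, with $z=e^{i\theta}$, let
\[
d\nu=\lvert1-z\rvert^{2m}\frac{d\theta}{2\pi}=2^m(1-\cos\theta)^m\frac{d\theta}{2\pi},\qquad b_j=\int z^j\,d\nu.
\]
The $b_j$ are real, they vanish for $j>m$, and $b_0>0$. If $\alpha$ is the constant sequence $a\in[0,1)$, uniqueness in \eqref{1.2} shows that all the $f_n$ equal one function $F_a$. Define
\begin{equation}\label{1.4}
h(a)=\int\log\frac{\lvert1+azF_a\rvert^2}{1-a^2}\,d\nu.
\end{equation}
Theorem~\ref{T1.1} follows from two statements about this function.

\begin{thm}\label{T1.2}
There is a real polynomial $q$ of degree at most $m$ such that
\begin{equation}\label{1.5}
h(a)=b_0\log\frac1{1-a^2}+q(a^2).
\end{equation}
If $\delta\alpha\in\ell^2$, then \eqref{1.1} holds if and only if $\sup_N\sum_{n<N}h(\lvert\alpha_n\rvert)<\infty$.
\end{thm}

\begin{thm}\label{T1.3}
As $a\downarrow0$, $h(a)=O(a^{2m+2})$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
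By \eqref{1.5}, $h$ is a power series in $a^2$, and the coefficient of $a^{2k}$ is $b_0/k$ for $k>m$. By Theorem~\ref{T1.3}, the other coefficients vanish. Hence
\begin{equation}\label{1.6}
h(a)=b_0\sum_{k=m+1}^\infty\frac{a^{2k}}k,
\end{equation}
and in particular
\[
\frac{b_0\,a^{2m+2}}{m+1}\le h(a)\le\frac{b_0\,a^{2m+2}}{1-a^2}.
\]
Since $\alpha\in\ell^{2m+2}$ forces $\sup_n\lvert\alpha_n\rvert<1$, the series $\sum_nh(\lvert\alpha_n\rvert)$ converges exactly when $\alpha\in\ell^{2m+2}$. Now apply Theorem~\ref{T1.2}.
\end{proof}

Sections~\ref{S2} and~\ref{S3} contain the proofs of Theorems~\ref{T1.2} and~\ref{T1.3}. The new step is Section~\ref{S3}. Section~\ref{S2} is a self-contained and shortened form of known arguments. Iterating \eqref{2.1} is the usual proof of Boyd's formula \cite{Boyd}, and the same identity underlies the step-by-step sum rules of \cite[Section 2.9]{OPUC1} and \cite{SZ,GZ}. Pairing such a rule with semicontinuity is the method of Killip--Simon \cite{KS}; here the semicontinuity is just Parseval's identity. The comparison \eqref{2.6} is due to Lukic \cite{Lukic16}, and we reprove it by a first-order expansion.

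\section{Proof of Theorem~\ref{T1.2}}\label{S2}

All constants in this section depend only on $m$. Taking absolute values in \eqref{1.2} gives, a.e.\ on $\partial\mathbb{D}$,
\begin{equation}\label{2.1}
(1-\lvert f_n\rvert^2)\,\frac{\lvert1+\bar\alpha_nzf_{n+1}\rvert^2}{1-\lvert\alpha_n\rvert^2}=1-\lvert f_{n+1}\rvert^2.
\end{equation}
Accordingly, set
\[
I(\alpha)=\int\log\frac1{1-\lvert f_0\rvert^2}\,d\nu\in[0,\infty],\qquad
G_n(\alpha)=\int\log\frac{\lvert1+\bar\alpha_nzf_{n+1}\rvert^2}{1-\lvert\alpha_n\rvert^2}\,d\nu.
\]
The function $1-zf_0$ is bounded, analytic and not identically zero, so $\log\lvert1-zf_0\rvert$ is integrable on $\partial\mathbb{D}$. Thus, by \eqref{1.3}, condition \eqref{1.1} says that $I(\alpha)<\infty$.

The integrand of each $G_n$ is bounded, so we may take logarithms in \eqref{2.1}, sum over $n<N$ and integrate. As $-\log(1-\lvert f_N\rvert^2)\ge0$, this yields
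\begin{equation}\label{2.2}
I(\alpha)\ge\sum_{n<N}G_n(\alpha),\qquad\text{with equality if }f_N=0.
\end{equation}
We need only the general shape of $G_n$.

\begin{lemma}\label{L2.1}
The coefficient of $z^j$ in $f_0$ depends only on $\alpha_0,\dots,\alpha_j$. Moreover, $G_n(\alpha)+b_0\log(1-\lvert\alpha_n\rvert^2)$ is a linear combination, with real coefficients independent of $n$ and $\alpha$, of the terms
\begin{equation}\label{2.3}
\Re\bigl(\alpha_{n+t_1}\bar\alpha_{n+t_2}\cdots\alpha_{n+t_{2k-1}}\bar\alpha_{n+t_{2k}}\bigr),\qquad1\le k\le m,\quad0\le t_i\le m.
\end{equation}
\end{lemma}

\begin{proof}
Write $f_n=\sum_jf_{n,j}z^j$. Clearing the denominator in \eqref{1.2} gives
\[
f_{n,0}=\alpha_n,\qquad f_{n,j+1}=f_{n+1,j}-\bar\alpha_n\sum_{i=0}^jf_{n,i}f_{n+1,j-i}.
\]
By induction on $j$, $f_{n,j}$ is a fixed polynomial with integer coefficients in $\alpha_n,\dots,\alpha_{n+j}$ and their conjugates, and each of its monomials has $k+1$ plain and $k$ conjugated factors for some $k\le j$.

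So the coefficient of $z^j$ in $u=\bar\alpha_nzf_{n+1}$ is a fixed real combination of monomials in the same variables with $k$ plain and $k$ conjugated factors, $1\le k\le j$. This property passes to powers of $u$, and therefore to $\log(1+u)=\sum_{j\ge1}c_jz^j$. Since $\lvert u\rvert\le\lvert\alpha_n\rvert<1$, this last function is bounded and analytic, and
\[
\int\log\lvert1+u\rvert^2\,d\nu=2\sum_{j=1}^mb_j\Re c_j.\qedhere
\]
\end{proof}

Let $q(x)$ be the polynomial obtained by replacing each term \eqref{2.3} in this linear combination with $x^k$. Its degree is at most $m$. For the constant sequence $a$ we have $G_n=h(a)$, so Lemma~\ref{L2.1} proves \eqref{1.5}.

\begin{lemma}\label{L2.2}
If $\delta\alpha\in\ell^2$, then for every $N$,
\begin{equation}\label{2.4}
\Bigl\lvert\sum_{n<N}\bigl(G_n(\alpha)-h(\lvert\alpha_n\rvert)\bigr)\Bigr\rvert\le C\bigl(1+\lVert\delta\alpha\rVert_2^2\bigr).
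\end{equation}
\end{lemma}

\begin{proof}
The logarithmic terms cancel, so it suffices to bound the error made in replacing one term \eqref{2.3} with $\lvert\alpha_n\rvert^{2k}$ and summing over $n<N$. Write $\alpha_{n+t_i}=\alpha_n+d_i$. Then $\lvert d_i\rvert\le2$ and
\begin{equation}\label{2.5}
\lvert d_i\rvert\le\varepsilon_n:=\sum_{j=0}^{m-1}\lvert(\delta\alpha)_{n+j}\rvert,\qquad\sum_n\varepsilon_n^2\le m^2\lVert\delta\alpha\rVert_2^2.
\end{equation}
We have
\begin{equation}\label{2.6}
\Re\bigl(\alpha_{n+t_1}\bar\alpha_{n+t_2}\cdots\alpha_{n+t_{2k-1}}\bar\alpha_{n+t_{2k}}\bigr)=\frac1{2k}\sum_{i=1}^{2k}\lvert\alpha_{n+t_i}\rvert^{2k}+O(\varepsilon_n^2),
\end{equation}
because the left side and the average on the right both multiply out to
\[
\lvert\alpha_n\rvert^{2k}+\lvert\alpha_n\rvert^{2k-2}\sum_{i=1}^{2k}\Re(\bar\alpha_nd_i)
\]
plus terms of degree at least two in the $d_i$ and $\bar d_i$. Sum \eqref{2.6} over $n<N$. The errors are controlled by \eqref{2.5}, and each $\sum_{n<N}\lvert\alpha_{n+t_i}\rvert^{2k}$ differs from $\sum_{n<N}\lvert\alpha_n\rvert^{2k}$ by at most $m$.
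\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
It remains to show that, for $\delta\alpha\in\ell^2$, $I(\alpha)$ is finite exactly when $H=\sup_N\sum_{n<N}h(\lvert\alpha_n\rvert)$ is. By \eqref{2.2} and \eqref{2.4},
\[
H\le I(\alpha)+C\bigl(1+\lVert\delta\alpha\rVert_2^2\bigr).
\]

For the converse, let $\alpha^{(N)}=(\alpha_0,\dots,\alpha_{N-1},0,0,\dots)$. This sequence has $f_N=0$ and $\lVert\delta\alpha^{(N)}\rVert_2^2\le1+\lVert\delta\alpha\rVert_2^2$. So \eqref{2.4} and the equality case of \eqref{2.2} give
\begin{equation}\label{2.7}
I(\alpha^{(N)})\le H+C\bigl(2+\lVert\delta\alpha\rVert_2^2\bigr).
\end{equation}
Let $A_{k,j}$ be the coefficient of $z^j$ in $(1-z)^mf_0^k$. Expanding the logarithm and using Parseval's identity,
\[
I(\alpha)=\sum_{k=1}^\infty\frac1k\int\bigl\lvert(1-z)^mf_0^k\bigr\rvert^2\frac{d\theta}{2\pi}=\sum_{j=0}^\infty\sum_{k=1}^\infty\frac{\lvert A_{k,j}\rvert^2}k.
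\]
By Lemma~\ref{L2.1}, the terms with $j<N$ are the same for $\alpha$ and $\alpha^{(N)}$, so their sum is at most $I(\alpha^{(N)})$. Letting $N\to\infty$ shows that $I(\alpha)$ also obeys the bound in \eqref{2.7}.
\end{proof}

\section{Proof of Theorem~\ref{T1.3}}\label{S3}

For the constant sequence $a$, equations \eqref{2.1} and \eqref{1.2} become
\[
(1-\lvert F_a\rvert^2)\,\frac{\lvert1+azF_a\rvert^2}{1-a^2}=1-\lvert F_a\rvert^2,\qquad(1-z)F_a=a(1-zF_a^2),
\]
a.e.\ on $\partial\mathbb{D}$. Where $\lvert F_a\rvert<1$, the first equation shows that the integrand in \eqref{1.4} is zero. Where $\lvert F_a\rvert=1$, the second shows that $\lvert1-z\rvert\le2a$. So only the arc $\lvert1-z\rvert\le2a$ contributes to $h(a)$.

This arc has normalized length $\frac2\pi\arcsin a\le a$, so its $\nu$-measure is at most $a(2a)^{2m}$. Since $1-a\le\lvert1+azF_a\rvert\le1+a$, the integrand is at most $\log\frac{1+a}{1-a}$ in absolute value. Therefore
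\[
\lvert h(a)\rvert\le a\,(2a)^{2m}\log\frac{1+a}{1-a}=O(a^{2m+2}),
\]
which proves Theorem~\ref{T1.3}. \qed

\begin{remark}\label{R3.1}
This computation explains the exponent. Constant coefficients $a$ open a gap around $z=1$ in the essential spectrum, and the integrand in \eqref{1.4} is twice their Lyapunov exponent. The width of the gap contributes one power of $a$, the size of the Lyapunov exponent in the gap contributes another, and the weight contributes the remaining $2m$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Boyd}
D.~W. Boyd, \emph{Schur's algorithm for bounded holomorphic functions}, Bull. London Math. Soc. \textbf{11} (1979), 145--150.

\bibitem{BSZ}
J.~Breuer, B.~Simon, and O.~Zeitouni, \emph{Large deviations and the Lukic conjecture}, Duke Math. J. \textbf{167} (2018), 2857--2902.

\bibitem{GZ}
L.~Golinskii and A.~Zlato\v s, \emph{Coefficients of orthogonal polynomials on the unit circle and higher-order Szeg\H o theorems}, Constr. Approx. \textbf{26} (2007), 361--382.

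\bibitem{KS}
R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. (2) \textbf{158} (2003), 253--321.

\bibitem{KLS}
Y.~Kreimer, Y.~Last, and B.~Simon, \emph{Monotone Jacobi parameters and non-Szeg\H o weights}, J. Approx. Theory \textbf{157} (2009), 144--171.

\bibitem{Lukic11}
M.~Lukic, \emph{Orthogonal polynomials with recursion coefficients of generalized bounded variation}, Comm. Math. Phys. \textbf{306} (2011), 485--509.

\bibitem{Lukic16}
M.~Lukic, \emph{On higher-order Szeg\H o theorems with a single critical point of arbitrary order}, Constr. Approx. \textbf{44} (2016), 283--296; arXiv:1310.6712.

\bibitem{Piao}
D.~Piao, \emph{Necessary conditions for single-critical-point higher-order Szeg\H o sum rules in OPUC}, preprint (2026), arXiv:2605.06722.

\bibitem{Rudin}
W.~Rudin, \emph{Real and complex analysis}, third ed., McGraw-Hill, New York, 1987.

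\bibitem{OPUC1}
B.~Simon, \emph{Orthogonal polynomials on the unit circle. Part 1: Classical theory}, Amer. Math. Soc. Colloq. Publ., vol.~54, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{SZ}
B.~Simon and A.~Zlato\v s, \emph{Higher-order Szeg\H o theorems with two singular points}, J. Approx. Theory \textbf{134} (2005), 114--129.

\bibitem{Yan}
J.~Yan, \emph{An algebra model for the higher-order sum rules}, Constr. Approx. \textbf{48} (2018), 453--471; arXiv:1706.07925.

\end{thebibliography}

\end{document}
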